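\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem*{NC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}

\title[Three weak Fano threefolds]{A short construction of three weak Fano threefolds with sextic del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

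\begin{document}

\begin{abstract}
Fukuoka divided the weak Fano threefolds of Picard rank $2$ with sextic del Pezzo fibrations into 17 classes and constructed members of No.10, No.14 and No.16.
We give a short proof of this existence theorem, including the description of the flopping curves.
No.10 and No.14 come from a single construction, as small resolutions of nodal threefolds containing an elliptic scroll.
No.16 comes from a quadric through a curve of genus $2$ in $\P^6$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective threefold $X$ is \emph{weak Fano} if $-K_X$ is nef and big.
The numerical possibilities for those of Picard rank $2$ with a del Pezzo fibration were listed by Jahnke, Peternell and Radloff \cite{JPR05,JPR11}.
For fibers of degree $6$, Fukuoka \cite{Fuk19} added the invariant $h^{1,2}(X)$, obtained 17 classes, and constructed members of three of them.
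The aim of this paper is a simpler proof of that existence theorem.

\subsection{The three classes}
Let $X$ be a weak Fano threefold of Picard rank $2$ with a sextic del Pezzo fibration $\vp\colon X\to\P^1$.
Suppose that the anti-canonical contraction $\psi\colon X\to\ol X$ has $1$-dimensional exceptional locus.
Let $X^+$ be the flop and $\vp^+\colon X^+\to V$ the contraction of its $K$-negative ray.
The classes in question are defined by the following table, where $V_g$ is a smooth Fano threefold of Picard rank $1$, index $1$ and degree $2g-2$.
\begin{center}
\begin{tabular}{|c||c|c|c|l|}
\hline
No. & $(-K_X)^3$ & $h^{1,2}(X)$ & $V$ & $\vp^+$\\
\hline\hline
10 & 6 & 3 & $V_{10}$ & blowing-up of a smooth elliptic curve of degree $6$\\
\hline
14 & 4 & 4 & $V_{9}$ & blowing-up of a smooth elliptic curve of degree $6$\\
\hline
16 & 2 & 4 & $\P^1$ & sextic del Pezzo fibration\\
\hline
\end{tabular}
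\end{center}

\subsection{Main result}

\begin{thm}[{\cite[Theorem~1.1]{Fuk19}}]\label{main}
Each of No.10, No.14 and No.16 has a member $X$.
For No.10 and No.14 it can be chosen so that $X\dra X^+$ is an Atiyah flop, whose flopping locus consists of $18$ sections of $\vp$ for No.10, and of $24$ sections and $3$ bisections for No.14.
\end{thm}

\subsection{Our strategy}
In \cite{Fuk19}, No.10 and No.14 are constructed separately, starting from $V$ inside the homogeneous spaces $K(G_2)$ and $\mathrm{LG}(3,6)$.
The fibration $\vp$ is then found through flops and flips of fivefolds.
We start instead from $\ol X$, the middle of the link, and treat both cases at once.
A regularity bound for a scroll shows that $\ol X$ is nodal, and a Chern class counts the nodes.
That same count forces a pencil on $X$ to be free, which gives $\vp$.

For No.16 we keep Fukuoka's plan of transforming a quadric fibration with a trisection of genus $2$.
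He obtains this pair from a lattice-polarized K3 surface and a classification of nef bundles on $\P^2$.
We construct it directly from the curve.
In all three cases we determine $\psi$ and $\vp^+$ without any classification of Fano or weak Fano threefolds.

\begin{rem}
Several ideas below are borrowed.
The sextic elliptic scroll in $\P^5$, and its linkage to sextic del Pezzo surfaces, were studied in \cite{AHTVA16}.
Elliptic scrolls also occur in \cite{Fuk19}, where the description of $\ol X$ for No.10 as an $18$-nodal intersection of a quadric and a cubic appears as a by-product.
Kapustka \cite{Kap09,Kap10} constructs Calabi--Yau threefolds by the method we use in Section~\ref{sec-scroll}: take a general nodal threefold through a surface, compute its Picard group by \cite{RS06}, flop, and contract the surface.
The link in Subsection~\ref{subsec-link} is due to Fukuoka \cite[Proposition~3.5]{Fuk17}, following Takeuchi \cite{Tak89}; we prove the case that we need.
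Testing smallness on an anti-canonical K3 surface is a device used in \cite{CLM19,CM24}.
\end{rem}

\subsection{Quoted results}
Besides textbook material we use the following general theorems.
\begin{enumerate}
\item[(A)] A coherent sheaf $\mc F$ on $\P^r$ is \emph{$m$-regular} if $H^i(\mc F(m-i))=0$ for all $i>0$. It is then $(m+1)$-regular, and $\mc F(m)$ is globally generated \cite[Lecture~14]{Mum66}.
\item[(B)] The ideal sheaf of a smooth irreducible non-degenerate curve of positive genus and degree $d\ge r+2$ in $\P^r$, $r\ge3$, is $(d+1-r)$-regular \cite[Theorem~3.1]{GLP83}.
\item[(C)] A smooth curve of genus $g$ embedded by a complete linear system of degree at least $2g+2$ is cut out, as a scheme, by quadrics \cite{SD72}.
\item[(D)] If $Y$ is a normal projective variety of dimension at least $4$ and $X$ is a general member of an ample free linear system, then $\Cl(Y)\to\Cl(X)$ is bijective \cite[Theorem~1]{RS06}.
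\item[(E)] A birational contraction of a $K$-negative extremal ray of a smooth projective threefold contracts a prime divisor. If the image of this divisor is a curve, the contraction is the blowing-up of a smooth curve on a smooth threefold \cite[Theorem~3.3]{Mor82}.
\item[(F)] Let $X\to\ol X$ be a small $K_X$-trivial contraction of a smooth projective threefold, and let $-D$ be relatively ample. Then the flop $X^+\to\ol X$, on which the proper transform of $D$ is relatively ample, exists. It is smooth and projective and has the same Hodge numbers as $X$ \cite{Kol89}.
\end{enumerate}

\begin{NC}
The ground field is $\C$.
Projective bundles parametrize quotients, and $e(\cdot)$ is the topological Euler number.
Pull-backs and restrictions of a divisor are usually denoted by the same letter.
A weak Fano threefold has $h^i(\mc O)=0$ for $i>0$, so in Picard rank $2$ it satisfies
\begin{equation}\label{euler}
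e=6-2h^{1,2}.
\end{equation}
If $X'\to X$ is the blowing-up of a smooth threefold along a smooth curve $C$, with exceptional divisor $D$, then for any divisor $H$ on $X$
\begin{equation}\label{blowup}
K_{X'}^2.H=K_X^2.H-H.C,\qquad K_{X'}^2.D=-K_X.C+2-2g(C).
\end{equation}
A flop over $\ol X$ preserves triple products in which one factor is pulled back from $\ol X$.
For an Atiyah flop of curves $\gamma$, and a divisor $F$ with proper transform $F^+$,
\begin{equation}\label{cube}
F^3=(F^+)^3+\sum_\gamma (F.\gamma)^3 .
\end{equation}
Indeed, on the common blowing-up the pull-backs satisfy $F^+=F+\sum(F.\gamma)Q_\gamma$, where $Q_\gamma\simeq\P^1\times\P^1$ has normal bundle $\mc O(-1,-1)$.
\end{NC}

\section{Construction of examples of No.10 and No.14}\label{sec-scroll}

\subsection{Sketch of the construction}
In Subsection~\ref{subsec-scroll} we define an elliptic scroll $R$ in a fourfold $M$ and bound the degree of its equations.
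In Subsection~\ref{subsec-nodes} we take a general hypersurface $\ol X\subset M$ of degree $k+1$ through $R$ and describe two small resolutions of it.
Subsection~\ref{subsec-conclusion} completes the diagram
\[\xymatrix@R=5mm{
&X\ar[ld]_{\vp}\ar[rd]^{\psi}\ar@{-->}[rr]&&X^+\ar[ld]\ar[rd]^{\vp^+}&\\
\P^1&&\ol X&&V.
}\]
The hypersurfaces of degree $k$ through $R$ define $\vp$, and $\vp^+$ contracts the rulings of $R$.
The numerical data are as follows, where $d=\deg\ol X=12/k$, $\delta$ is the number of double points of $R$, and $n$ is the number of other nodes of $\ol X$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
No. & $k$ & $M\subset\P^{7-k}$ & $d$ & $\delta$ & $n$\\
\hline\hline
10 & 2 & smooth quadric $\Q^4$ & 6 & 0 & 18\\
\hline
14 & 3 & $\P^4$ & 4 & 3 & 24\\
\hline
\end{tabular}
\end{center}

\subsection{The scroll and its equations}\label{subsec-scroll}

\begin{sett}
Let $C$ be the smooth plane cubic $x_0^2x_1+x_1^2x_2+x_2^2x_0=0$, which contains the coordinate points $p_0,p_1,p_2$.
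The line bundles $A_1=\mc O_C(1)$ and $A_2=\mc O_C(2)(-p_0-p_1-p_2)$ have degree $3$, so they are very ample.
Their sections have bases $x_i$ and $y_i=x_ix_{i+1}$ $(i\in\Z/3)$.
Hence the tautological divisor $h$ of
\[\pi\colon E=\P_C(A_1\oplus A_2)\to C\]
embeds $E$ in the smooth quadric $\Q^4=\{\sum x_iy_i=0\}\subset\P^5$.
We have $\mc O_E(K_E+2h)\simeq\pi^*(A_1\otimes A_2)$ and
\begin{equation}\label{numE}
h^2=6,\quad h.K_E=-6,\quad K_E^2=e(E)=0,\quad \chi(\mc O_E(jh))=3j(j+1).
\end{equation}

For $k=2$, let $\nu\colon E\to M=\Q^4$ be the inclusion.
For $k=3$, let $\nu\colon E\to M=\P^4$ be the projection from a general point.
Put $R=\nu(E)$.
By the classical description of general projections \cite[Chapter~4, \S6]{GH78}, $\nu$ is an immersion, and it is an isomorphism onto $R$ except over finitely many double points, where two smooth branches meet transversally.
Let $\delta$ be their number and $\mc N$ the normal bundle of $\nu$.
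\end{sett}

In both cases $\nu^*c_1(M)=(k+2)h$ and $\nu^*c_2(M)=(3k+1)h^2$.
Thus \eqref{numE} gives $c_1(\mc N).h=6(k+1)$ and
\begin{equation}\label{chern}
c_2(\mc N^\vee(k+1))=c_2(\mc N)=6(3k+1)-6(k+2)=12k-6 .
\end{equation}
For $k=2$ we have $\delta=0$.
For $k=3$ the double point formula $2\delta=(\deg R)^2-c_2(\mc N)$ \cite[Theorem~9.3]{Ful98} gives $\delta=3$.

\begin{lem}\label{lem-equations}
The sheaf $\mc I_{R/M}(k+1)$ is globally generated, and $|\mc I_{R/M}(k)|$ is a pencil of prime divisors.
\end{lem}

\begin{proof}
Let $\mc I$ be the ideal sheaf of $R$ in $\P^{7-k}$, and $\mc J$ that of a general hyperplane section $\Gamma$ in $\P^{6-k}$.
There are exact sequences
\begin{equation}\label{restriction}
0\to\mc I(j-1)\to\mc I(j)\to\mc J(j)\to0 .
\end{equation}
The curve $\Gamma$ is a smooth non-degenerate elliptic sextic, so $\mc J$ is $(k+1)$-regular by (B).
In particular $h^0(\mc J(k))=\binom6k-6k=5-k$.
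This is less than the number of variables, so no form of degree less than $k$ vanishes on $\Gamma$, and therefore none vanishes on $R$.
By \eqref{restriction}, $h^0(\mc I(k))\le5-k$.

If $i\ge2$ and $i+j\ge k+1$, then $H^i(\mc I(j))\to H^i(\mc I(j+1))$ is injective by \eqref{restriction}.
Serre vanishing shows that all these groups are zero.
Hence
\[h^0(\mc I(k))-h^1(\mc I(k))=\chi(\mc I(k))=\binom7k-3k(k+1)+\delta=5-k .\]
It follows that $h^0(\mc I(k))=5-k$ and $h^1(\mc I(k))=0$.
So $\mc I$ is $(k+1)$-regular, and (A) gives the first assertion.
On $M$ we get $h^0(\mc I_{R/M}(k))=2$ in both cases.
The members of this pencil are prime, since $R$ lies on no hypersurface of smaller degree.
\end{proof}

\subsection{A nodal threefold and its two resolutions}\label{subsec-nodes}
Let $\ol X\subset M$ be the zero scheme of a general $s\in H^0(\mc I_{R/M}(k+1))$.

\begin{lem}\label{lem-nodes}
The singular points of $\ol X$ are the $\delta$ double points of $R$ and $n=12k-6-2\delta$ smooth points of $R$.
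At each of them there are analytic coordinates $x,y,a,b$ on $M$ in which
\[\ol X=\{ax+by=0\},\qquad R=\Pi_1\ \text{ or }\ R=\Pi_1\cup\Pi_2,\]
where $\Pi_1=\{x=y=0\}$ and $\Pi_2=\{a=b=0\}$.
\end{lem}

\begin{proof}
We use the global generation in Lemma~\ref{lem-equations} throughout.
By Bertini's theorem $\ol X$ is smooth outside $R$.
Over the smooth locus of $R$, the singular points are the zeros of $ds\in H^0(E,\mc N^\vee(k+1))$, and these zeros are simple.
If $R=\{x=y=0\}$ and $s=ax+by$ near such a zero, simplicity means that $x,y,a,b$ are coordinates.

At a double point the ideal of $R$ is $(x,y)\cap(z,w)=(xz,xw,yz,yw)$.
So $s=ax+by$, where $(a,b)$ is obtained from $(z,w)$ by a matrix of functions, which is invertible at the point because $s$ is general.
This is the required form, and it shows that $ds$ has a simple zero on each branch.
Therefore $n+2\delta=12k-6$ by \eqref{chern}.
\end{proof}

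Let $Y=\Bl_RM$, let $G$ be the exceptional divisor, and let $L$ be the pull-back of a hyperplane.
Near a double point of $R$ we blow up $(x,y)\cdot(a,b)$ and obtain the product of two blown-up planes.
So $Y$ is smooth, $G$ is prime, $\Pic Y=\Z L\oplus\Z G$, and $-K_Y=(k+2)L-G$.
Put
\[P=(k+1)L-G,\qquad F=kL-G .\]
By Lemma~\ref{lem-equations}, $|P|$ is free, $P+L$ is ample, and $|F|$ is a pencil.
The proper transform $X=\Bl_R\ol X$ is a general member of $|P|$.
It is therefore smooth and weak Fano, with $-K_X=L$ and $L^3=d$.

\begin{lem}\label{lem-flop}
The morphism $\psi\colon X\to\ol X$ contracts exactly $n+\delta$ disjoint smooth rational curves $\gamma$, each with normal bundle $\mc O(-1)^2$.
Of these, $n$ have $F.\gamma=1$ and $\delta$ have $F.\gamma=2$.
On the flop $X^+$, the proper transform of $R$ is isomorphic to $E$.
\end{lem}

\begin{proof}
Outside the nodes $R$ is Cartier on $\ol X$, so $\psi$ is an isomorphism there.
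View a node as the space of matrices $\left(\begin{smallmatrix}x&y\\-b&a\end{smallmatrix}\right)$ of rank at most $1$, so that $\Pi_i$ is the locus where the $i$-th row vanishes.
One small resolution records the direction of the rows and the other that of the columns.
Each is the total space of $\mc O_{\P^1}(-1)^2$.

The first resolution is the blowing-up of $(x,y)$ and also of $(a,b)$, hence of their product.
So it is $X$.
Each of the two ideals becomes a line bundle of degree $1$ on $\gamma$, so $F.\gamma=-G.\gamma$ is the number of branches of $R$ at the node.

By (F) with $D=G$, the flop $X^+$ exists, and it is the second resolution at every node.
There $\Pi_1$ and $\Pi_2$ lift isomorphically to two distinct fibers of $\mc O_{\P^1}(-1)^2$.
Thus the proper transform of $R$ is its normalization $E$.
\end{proof}

\subsection{The two contractions}\label{subsec-conclusion}

\begin{prop}\label{prop-scroll}
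The pencil $|F|$ defines a sextic del Pezzo fibration $\vp\colon X\to\P^1$.
The threefold $X$ belongs to No.10 if $k=2$, and to No.14 if $k=3$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Intersection numbers.}
Regard $E$ as a divisor on $X^+$.
Adjunction gives $E|_E=K_E+h$, so by \eqref{numE}
\begin{equation}\label{numXplus}
L^3=d,\qquad L^2.E=6,\qquad L.E^2=0,\qquad E^3=-6 .
\end{equation}
The proper transform of $F$ is $F^+=kL-E$.
Using $kd=12$, \eqref{cube} and Lemma~\ref{lem-flop}, we obtain on $X$
\begin{equation}\label{numX}
L^2.F=6,\qquad L.F^2=0,\qquad F^3=(6-6k^2)+n+8\delta=0 .
\end{equation}
The last sum is $-18+18$ for $k=2$ and $-48+24+24$ for $k=3$.

\smallskip\noindent
\textbf{Step 2.} \emph{The base locus $\Lambda\subset Y$ of $|F|$ does not meet $X$.}
By Lemma~\ref{lem-equations}, $\dim(\Lambda\setminus G)\le2$, so the general member $X$ of $|P|$ meets $\Lambda\setminus G$ in dimension at most $1$.
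No hypersurface of degree $k$ in $M$ contains $\ol X$, so two members of $|F|$ cut distinct divisors $F_1,F_2$ on $X$.

A common component $\Phi$ of $F_1$ and $F_2$ would lie in $G$.
As $\psi$ is small, $\Phi$ would map onto $R$, giving $L^2.\Phi\ge6=L^2.F_i$.
But $L^2$ is positive on every prime divisor of $X$, so we would get $F_1=\Phi=F_2$.
Hence $F_1\cap F_2$ is empty or of pure dimension $1$.
Its degree with respect to the ample divisor $P+L=F+2L$ is zero by \eqref{numX}, so it is empty.

\smallskip\noindent
\textbf{Step 3.} \emph{The Picard group.}
Since $G$ meets $X$, Step~2 shows that $G\not\subset\Lambda$, and so $\dim\Lambda\le2$.
A curve $c\subset Y$ with $P.c=0$ has $F.c=-L.c<0$ and lies in $\Lambda$.
Therefore the contraction $Y\to\ol Y$ defined by $|P|$ is birational, contracts no divisor, and is an isomorphism near $X$.
Applying (D) to the normal fourfold $\ol Y$, we get
\[\Pic X\simeq\Cl(\ol Y)\simeq\Pic Y=\Z L\oplus\Z F .\]

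\smallskip\noindent
\textbf{Step 4.} \emph{The fibration.}
By Step~2, $|F|$ defines a morphism $\vp\colon X\to\P^1$.
Its fibers are connected, because $h^1(\mc O_X)=0$ and $F$ is primitive.
By Lemma~\ref{lem-flop} no fiber contains a curve contracted by $\psi$, so $-K_X$ is $\vp$-ample.
The general fiber is a del Pezzo surface of degree $L^2.F=6$.

\smallskip\noindent
\textbf{Step 5.} \emph{The blowing-down.}
Put $H=L+E$ on $X^+$.
It is positive on every curve not contained in $E$, since $L$ vanishes only on the flopped curves and $E$ is positive on those.
Moreover $H|_E=K_E+2h$ is the pull-back of a divisor of degree $6$ on $C$.
So $H$ is nef and vanishes exactly on the fibers of $\pi$.

As $\rho(X^+)=2$, these fibers span a $K$-negative extremal ray.
By (E), its contraction $\vp^+\colon X^+\to V$ is the blowing-up of a smooth threefold along a copy of $C$.
Then $\rho(V)=1$ and $(\vp^+)^*(-K_V)=L+E=H$, which is primitive by Step~3.
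Hence $V$ is Fano of index $1$, and $-K_V.C=6$.
By \eqref{numXplus}, $(-K_V)^3=d+12$, which is $18$ for $k=2$ and $16$ for $k=3$.

\smallskip\noindent
\textbf{Step 6.} \emph{The Hodge number.}
A smooth member of $|\mc O_M(k+1)|$ has Euler number $-36$ for $k=2$ and $-56$ for $k=3$.
Passing to $X$ replaces one $3$-sphere by a $2$-sphere for each node.
So $e(X)=-36+2\cdot18=0$ or $e(X)=-56+2\cdot27=-2$, and \eqref{euler} gives $h^{1,2}(X)=3$ or $4$ respectively.
\end{proof}

By Lemma~\ref{lem-flop}, $X\dra X^+$ is an Atiyah flop of $n$ sections and $\delta$ bisections of $\vp$.
This proves Theorem~\ref{main} for No.10 and No.14.

\section{Existence of an example of No.16}

We first construct a quadric fibration $Q\to\P^1$ with a trisection $T$ cut out by anti-canonical divisors.
We then blow up $T$ and contract, in each fiber, the conic through the three points of $T$.
The notation of this section is independent of that of Section~\ref{sec-scroll}.

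\subsection{A quadric fibration with a trisection}

\begin{sett}
Let $T$ be a smooth curve of genus $2$, and let $A$ and $B$ be general divisors of degrees $3$ and $5$.
Then $|A|$ is a free pencil and $|B|$ embeds $T$ in $\P^3$.
A general $3$-dimensional subspace $U\subset H^0(B)$ maps $T$ birationally onto a nodal plane quintic.

By the base point free pencil trick, the kernel of $H^0(A)\otimes H^0(B)\to H^0(A+B)\simeq\C^7$ is $H^0(B-A)\simeq\C$.
As $U$ is general, $H^0(A)\otimes U$ injects into $H^0(A+B)$.
Let $w$ span a complement.
Then $|A+B|$ embeds $T$ in the cone $W\subset\P^6$ over the Segre variety $\P^1\times\P^2\subset\{w=0\}$, away from the vertex.

On the smooth locus of $W$, let $F$ and $L$ be the pull-backs of a point of $\P^1$ and a line of $\P^2$.
Thus $\xi=L+F$ is the hyperplane class, $F.T=3$ and $L.T=5$.
Let $Q$ be the intersection of $W$ with a general quadric containing $T$.
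\end{sett}

By (C), $T$ is cut out by quadrics.
So $Q$ misses the vertex, and it contains no line from any finite set of lines fixed in advance.
It is smooth outside $T$ by Bertini's theorem.
It is smooth along $T$ because a general section of the globally generated rank $3$ bundle $\mc N_{T/W}^\vee(2)$ vanishes nowhere.

\begin{lem}\label{lem-Q}
\begin{enumerate}
\item We have $-K_Q=2L+F$, $L^2.F=2$, $\rho(Q)=2$ and $h^{1,2}(Q)=2$.
\item Every fiber of $Q\to\P^1$ is an integral quadric surface. In a general fiber, the three points of $T$ span a plane which cuts out a smooth conic.
\item The sheaf $\mc I_{T/Q}(-K_Q)$ is globally generated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Completing the square in $w$ presents $Q$ as a double cover of $\P^1\times\P^2$ branched along a smooth surface $\Sigma$ of bidegree $(2,2)$.
This gives the first two formulas.
By the Lefschetz theorem, $H^2(Q,\Q)$ injects into the cohomology of the ample ramification divisor.
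So the covering involution acts trivially on it, and $\rho(Q)=2$.
The surface $\Sigma$ is a conic bundle over $\P^1$ with discriminant of degree $6$, so $e(\Sigma)=10$.
Hence $e(Q)=12-10=2$, and $h^{1,2}(Q)=2$ by \eqref{euler}.

(2) A non-integral fiber would be singular along a line.
The derivative of its equation with respect to the parameter on $\P^1$ vanishes somewhere on that line, and $Q$ would be singular there.

Fix in advance a fiber of $T\to\P^1$ consisting of three distinct points.
They are not collinear by (C), and $Q$ contains none of the three lines joining them.
So their plane cuts out a smooth conic.
The same then holds for a general fiber.

(3) Put $\mc V=\mc O_{\P^2}(1)^2\oplus\mc O_{\P^2}$.
The bundle $f\colon\F=\P(\mc V)\to\P^2$ is a resolution of $W$, isomorphic to it away from the vertex, with tautological class $\xi$.
We regard $T$ and $Q$ as subvarieties of $\F$.
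Let $\mc M=f_*\mc O_T(\xi)$, and let $\mc K$ be the kernel of the restriction map $\mc V\to\mc M$.

This map is bijective on global sections.
Since $H^1(\mc M(-1))=H^1(T,A)=0$, the sheaf $\mc M$ is $0$-regular, so the map is surjective by (A).
The resulting exact sequence gives $H^1(\mc K)=H^2(\mc K(-1))=0$.
By (A) again, $\mc K(1)$ is globally generated.
Consequently the subscheme $\P(\mc M)\subset\F$ is cut out by members of $|\xi+L|$.
As $(\xi+L)|_Q=-K_Q$, it remains to show that $Q\cap\P(\mc M)=T$ as schemes.

Over the smooth points of the quintic $f(T)$, we have $\P(\mc M)=T$.
At a node $xy=0$ we have $\mc M\simeq\mc O/(x)\oplus\mc O/(y)$, so locally
\[\P(\mc M)=\{xu=yv=0\}\subset\C^2_{x,y}\times\P^1_{u:v}.\]
Thus $\P(\mc M)$ is a nodal curve, the union of $T$ and finitely many disjoint lines $\ell_i$, each meeting $T$ twice.
The ideal of $T$ in this curve, twisted by $2\xi$, is $\bigoplus\mc O_{\ell_i}$.
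The equation of $Q$ generates it, because $Q$ contains no $\ell_i$.
\end{proof}

\subsection{The link to a sextic del Pezzo fibration}\label{subsec-link}
Let $q\colon Z=\Bl_TQ\to\P^1$, let $G$ be the exceptional divisor, and put $N=-K_Z=2L+F-G$.
By Lemma~\ref{lem-Q}, $|N|$ is free and all fibers of $q$ are integral.
From \eqref{blowup} we get
\begin{equation}\label{numZ}
N^2.L=3,\qquad N^2.F=5,\qquad N^2.G=11,\qquad N^3=0 .
\end{equation}

\begin{prop}\label{prop-link}
There is a weak Fano threefold $X$ of Picard rank $2$, with a sextic del Pezzo fibration $\vp\colon X\to\P^1$ and a section $C_0$, such that $Z'=\Bl_{C_0}X$ is $Z$ or a flop of $Z$ over $\P^1$.
Moreover
\[K_X.C_0=0,\qquad (-K_X)^3=2,\qquad h^{1,2}(X)=4 .\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The divisor of conics.}
The restriction $H^0(Q,\xi)\to H^0(T,\xi)$ is bijective and $H^1(Q,\xi)=0$.
So $\mc O_Z(\xi-G)$ has no $H^0$ and no $H^1$.
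The same then holds for the line bundle $q_*\mc O_Z(\xi-G)$, which is therefore $\mc O_{\P^1}(-1)$.
Hence there is an effective divisor
\[D\sim L+2F-G=N-L+F\]
which contains no fiber of $q$.
It meets a general fiber in the proper transform $c$ of the conic of Lemma~\ref{lem-Q}~(2).
Thus $D$ is prime, $N.c=1$ and $D.c=-1$.
By \eqref{numZ}, $N^2.D=2$.

\smallskip\noindent
\textbf{Step 2.} \emph{The flop.}
Let $\gamma$ be a curve with $N.\gamma=F.\gamma=0$.
It is not a fiber of $G\to T$, so $L.\gamma>0$ and $D.\gamma<0$.
Hence $\gamma$ lies in a fiber of $D\to\P^1$, and not in a general one.
So there are only finitely many such curves.
If there are none, put $Z'=Z$; in this case $N$ is $q$-ample.
Otherwise $|N+F|$ contracts them, and we let $Z'$ be the flop given by (F).
Primes will denote proper transforms on $Z'$.
The system $|N'|$ is free, since $|N|$ is pulled back from the base of the flop.

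\smallskip\noindent
\textbf{Step 3.} \emph{The contraction.}
The cone of curves of $Z'$ over $\P^1$ is $2$-dimensional.
One of its rays is spanned by the fibers of $G\to T$ if $Z'=Z$, and by the flopped curves otherwise.
In either case $D'$ is positive on this ray, and $N'$ is positive on the other ray.
Since $D'.c<0$, the divisor $D'$ is negative on the other ray.

The contraction $\mu\colon Z'\to X$ of that ray is therefore birational, and by (E) it contracts $D'$.
As $D'\to\P^1$ is surjective with connected general fiber, $C_0=\mu(D')$ is a section of the induced morphism $\vp\colon X\to\P^1$.
By (E), $X$ is smooth and $\mu$ is the blowing-up of $C_0$.
Clearly $\rho(X)=2$.

\smallskip\noindent
\textbf{Step 4.} \emph{The invariants.}
We have $N'^2.D'=2$, $N'^3=0$ and $N'^2.F=5$.
By \eqref{blowup} these give, in turn,
\[K_X.C_0=0,\qquad(-K_X)^3=2,\qquad K_X^2.F=6 .\]
Since $|N'|$ is free, $|-K_X|$ has no base point outside $C_0$, so $-K_X$ is nef and big.
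It is $\vp$-ample because $\rho(X)=2$ and $K_X^2.F>0$.
Thus $\vp$ is a sextic del Pezzo fibration.
Finally, (F) gives $h^{1,2}(X)=h^{1,2}(Z')=h^{1,2}(Z)=h^{1,2}(Q)+g(T)=4$.
\end{proof}

\subsection{The anti-canonical contraction}

\begin{proof}[Proof of Theorem~\ref{main} for No.16]
Take $X$ as in Proposition~\ref{prop-link}.
Its anti-canonical contraction $\psi\colon X\to\ol X$ contracts $C_0$.
We have to show that $\psi$ is small and to identify the flop.

\smallskip\noindent
\textbf{Step 1.} \emph{$|-K_X|$ is free.}
Since $N'^3=0$ and $N'^2\not\equiv0$, the free system $|N'|$ maps $Z'$ onto a surface.
The degree of this surface divides both $N'^2.D'=2$ and $N'^2.F=5$.
So it is a plane, and $h^0(N')=3$.
On the other hand, $h^0(-K_X)=\frac12(-K_X)^3+3=4$ by Riemann--Roch and vanishing.
Hence some member of $|-K_X|$ does not contain $C_0$, and is then disjoint from $C_0$.
So $|-K_X|$ is free and induces a double cover $p\colon\ol X\to\P^3$.

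\smallskip\noindent
\textbf{Step 2.} \emph{$\psi$ is small.}
Suppose that $\psi$ contracts a prime divisor $\Delta$.
Then $K_X^2.\Delta=0$, so
\[\Delta\equiv m(-3K_X-F),\qquad m=-\Delta.C_0\ne0 .\]
From $0\le-K_X.F.\Delta=18m$ we get $m>0$, so $C_0\subset\Delta$.
Thus $\mu^*\Delta-D'$ is effective, and \eqref{blowup} gives
\[0\le N'^2.(\mu^*\Delta-D')=m-2 .\]
On a general $S\in|-K_X|$, which is a smooth K3 surface, we therefore have $(\Delta|_S)^2=-18m^2\le-72$.

However, $\Delta|_S$ is reduced by Bertini's theorem and is orthogonal to the nef and big divisor $-K_X|_S$.
By the Hodge index theorem, its components are $(-2)$-curves with negative definite intersection matrix.
There are at most $\rho(S)-1\le19$ of them, so $(\Delta|_S)^2\ge-38$.
This is a contradiction.

\smallskip\noindent
\textbf{Step 3.} \emph{The flop.}
Let $\iota$ be the covering involution of $p$, and let $\ol F\subset\ol X$ be the image of a fiber of $\vp$.
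Since $p_*\ol F$ has degree $K_X^2.F=6$, we have $\ol F+\iota(\ol F)=p^*p_*\ol F\sim-6K_{\ol X}$.
So the proper transform of $\ol F$ is relatively ample for $\psi$ and relatively anti-ample for $\iota\circ\psi$.
This means that $\iota\circ\psi\colon X\to\ol X$ is the flop of $\psi$.
Hence $X^+\simeq X$, and $\vp^+$ is a sextic del Pezzo fibration.
Therefore $X$ belongs to No.16.
\end{proof}

\end{document}
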